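\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{knowntheorem}{Theorem}
\renewcommand{\theknowntheorem}{\Alph{knowntheorem}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\Ran}{\operatorname{Ran}}

\title{Affine composition operators and Mathieu--Zhao spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension, the affine maps $\varphi$ of $\C^d$ for which the range of $I-C_\varphi$ is a Mathieu--Zhao subspace of the polynomial ring, and we compute the radical of the range in these cases. This solves the affine case of a classification problem posed by Zhao. The answer depends on the resonances between the eigenvalues and on the sizes of the Jordan blocks, including their parity. We finish with the analogous classification for derivations. In particular, the image of a Weitzenb\"ock derivation is a Mathieu--Zhao space if and only if all its Jordan blocks have odd size, or it has a single nontrivial block, of size $2$ or $4$.
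\end{abstract}

\maketitle

\section{Introduction}

Let $\PP=\C[z_1,\dots,z_d]$. A linear subspace $M\subset\PP$ is called a \emph{Mathieu--Zhao space} if, for all $f,h\in\PP$,
\[f^m\in M\ \text{ for all }m\geq1\quad\Longrightarrow\quad hf^m\in M\ \text{ for all large }m.\]
The \emph{radical} $\mathfrak r(M)$ is the set of those $f$ such that $f^m\in M$ for all large $m$. Every ideal is a Mathieu--Zhao space. The notion grew out of the work of Mathieu \cite{Ma} on the Jacobian conjecture.

A polynomial map $\varphi:\C^d\to\C^d$ induces on $\PP$ the composition operator $C_\varphi f=f\circ\varphi$, and $I-C_\varphi$ is called an $\mathcal E$-derivation. In \cite[Problem 1.4]{Z1}, Zhao asked which derivations and $\mathcal E$-derivations have a Mathieu--Zhao space as their range, and what the radical of the range is. His LFED conjecture predicts the Mathieu--Zhao property whenever the operator is locally finite, which is the case if $\varphi$ is affine.

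The conjecture was proved in two variables in \cite{EWZ} for derivations and in \cite{JDT} for $\mathcal E$-derivations. For diagonalizable linear maps it is a known consequence of a theorem of Duistermaat and van der Kallen \cite{DK}; see \cite{EWZ,TDJ}. Jordan blocks are the real difficulty, and the best result we know of is due to Tian, Du and Jia.

\begin{knowntheorem}[\cite{TDJ}]\label{thm:A}
The range of a linear derivation or of a linear $\mathcal E$-derivation of $\C[z_1,z_2,z_3]$ is a Mathieu--Zhao space.
\end{knowntheorem}

In 2026, Long \cite{L1,L2} disproved Mathieu's conjecture for $SU(2)$ and the Gaussian moments conjecture; see also \cite{Dv} for the image conjecture. After these examples one cannot expect Theorem~\ref{thm:A} to hold in general, and the question is to find exactly which matrices have the property.

Part of the answer mirrors a criterion that Bayart and Tapia-Garc\'ia found for a problem in linear dynamics.

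\begin{knowntheorem}[\cite{BT}]\label{thm:B}
Suppose that $\varphi(z)=Az+b$ induces a bounded composition operator on the Fock space of $\C^d$. This operator is cyclic if and only if $A$ is invertible, its eigenvalues (one for each Jordan block) are multiplicatively independent, and $A$ is diagonalizable or has a single nontrivial Jordan block, of size $2$.
\end{knowntheorem}

Let $\lambda=(\lambda_1,\dots,\lambda_s)$ be the eigenvalues of $A$, one for each Jordan block. We say that the $i$-th block and its eigenvalue are \emph{resonant} if $\lambda^\alpha=1$ for some $\alpha\in\N^s$ with $\alpha_i\geq1$. A block is \emph{nontrivial} if its size is at least $2$. The following theorem answers Zhao's question for all affine maps.

\begin{theorem}\label{thm:main}
Let $\varphi(z)=Az+b$ with $A\in\C^{d\times d}$ and $b\in\C^d$. If $\varphi$ has no fixed point, then $I-C_\varphi$ is onto. If $\varphi$ has a fixed point, then $\Ran(I-C_\varphi)$ is a Mathieu--Zhao space if and only if one of the following conditions holds:
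\begin{enumerate}[(a)]
\item $A$ has no nontrivial resonant block, or it has exactly one, of size $2$;
\item all resonant eigenvalues are roots of unity, and either all resonant blocks have odd size, or there is exactly one nontrivial resonant block, of size $4$.
\end{enumerate}
\end{theorem}

Thus, as soon as one resonant eigenvalue is not a root of unity, the answer is the Jordan condition of Theorem~\ref{thm:B}, applied to the resonant blocks. Condition (b) has no counterpart there. It allows arbitrarily many blocks of arbitrarily large size.

\begin{example}
\begin{itemize}
\item For $A=J_d(1)$, the range of $I-C_A$ is a Mathieu--Zhao space if and only if $d$ is odd or $d\in\{2,4\}$.
\item It is a Mathieu--Zhao space for $J_3(1)\oplus J_5(1)$, but neither for $J_3(1)\oplus J_4(1)$ nor for $J_3(1)\oplus J_1(2)\oplus J_1(1/2)$.
\item For $A=J_k(2)\oplus J_1(\mu)$ with $k\geq3$, it is a Mathieu--Zhao space if and only if $2^i\mu^j\neq1$ for all $i,j\geq1$.
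\end{itemize}
\end{example}

The following scheme has a parallel in \cite{BT}. In Jordan coordinates, $C_\varphi$ splits into finite-dimensional pieces, on each of which it is $\lambda^\alpha$ times a unipotent map. The relations $\lambda^\alpha=1$ and the unipotent part are then studied separately, and a general function is handled by isolating an extreme component. A single block of size $2$ is exceptional because the unipotent part then has one Jordan chain on each piece. For cyclicity it is enough to count these chains. Here we must also know how they behave under multiplication, and we do this by writing the cokernel in terms of integrals over $SU(2)$.

Section~\ref{sec:prelim} presents two model cases and the lemmas we need. The sufficient condition is proved in Section~\ref{sec:suff}, by means of a nonvanishing theorem for moments on the sphere. The necessary condition is proved in Section~\ref{sec:nec}, where we extend the cancellation found by Long. Section~\ref{sec:rad} describes the radicals, and Section~\ref{sec:further} treats derivations and small dimensions.

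\medskip

\noindent\textbf{Notation.} We let $\N=\{0,1,\dots\}$ and $\lambda^\alpha=\prod_i\lambda_i^{\alpha_i}$, with $0^0=1$. The Jordan block of size $k$ with eigenvalue $\mu$ is $J_k(\mu)$, and $C_A$ stands for $C_\varphi$ when $b=0$. We put $G=SL_2(\C)$, and $V_n$ is the space of binary forms of degree $n$ in $X,Y$, viewed as functions on $\C^2$. The columns of a $2\times2$ matrix $g$ are always denoted by $v=(v_1,v_2)$ and $w=(w_1,w_2)$, and $[v,w]=\det g$. Integrals $\int\cdots dg$ are taken for the Haar probability measure of $SU(2)$. On this group $w=(-\overline{v_2},\overline{v_1})$, which gives the classical formula
\begin{equation}\label{eq:haar}
\int v_1^{i}v_2^{j}w_1^{j'}w_2^{i'}\,dg=
\begin{cases}(-1)^j\dfrac{i!\,j!}{(i+j+1)!}&\text{if }i=i'\text{ and }j=j',\\[2mm]0&\text{otherwise.}\end{cases}
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Two model cases}

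The discussion of this subsection is not used in the proofs. As in \cite{BT}, we compare a block of size $2$ with a block of size $3$.

For a block of size $2$, the unipotent part of $C_A$ is the exponential of $z_1\partial_2$. The range of this derivation is the ideal $z_1\PP$. After dividing by this ideal, we are left with a diagonal matrix.

For a block of size $3$, the derivation is $D=z_1\partial_2+2z_2\partial_3$, and its range is not an ideal. Put $\Delta=z_2^2-z_1z_3$, so that $D\Delta=0$. From
\[D(z_3z_2^{j-1})=(j+1)z_2^j-(j-1)\Delta z_2^{j-2}\qquad(j\geq2)\]
we get, for every polynomial $q$ of degree at most $k$,
\[\Delta^kq(z_2^2/\Delta)\equiv\Delta^k\int_0^1q(t^2)\,dt\pmod{D\PP}.\]
So membership of powers in $D\PP$ is a moment problem on an interval. Such a problem has no nonzero solution, and this is why $J_3(1)$ has the Mathieu--Zhao property. For larger blocks, the interval will be replaced by a sphere.

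Now let $A=J_3(2)\oplus J_1(1/2)$, and consider
\[f=z_4^2(1+z_1)\big(z_3+(2+z_1)z_2^2\big).\]
Up to normalization, $f/z_4^2$ is the three-variable example of \cite{L2}. Lemma~\ref{lem:change} below gives $f^m\equiv(1+z_1)^{m-1}z_3^mz_4^{2m}$ modulo $D\PP$. The monomials on the right are generalized eigenvectors for the eigenvalues $2^{j-m}$, $j<m$, so $f^m\in\Ran(I-C_A)$. Multiplication by $z_1$ creates the term $(z_1z_3z_4^2)^m$, which belongs to the eigenvalue $1$ and is not in $D\PP$, because $\int_0^1(t^2-1)^mdt\neq0$. Hence the property fails.

\subsection{Some lemmas}

Let the $i$-th Jordan block of $A$ have size $n_i+1$. For $\alpha\in\N^s$, let $\PP_\alpha$ be the space of polynomials which are homogeneous of degree $\alpha_i$ in the coordinates of the $i$-th block, for each $i$. We call $\alpha$ the \emph{multidegree} of its elements. The space $\PP_\alpha$ is finite-dimensional and invariant under $C_A$, and $\lambda^\alpha$ is the only eigenvalue of $C_A$ on it.

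\begin{lemma}\label{lem:reduction}
If $\varphi$ has no fixed point, then $I-C_\varphi$ is onto. If $\varphi$ has a fixed point, translate it to the origin, and let $A'$ be the direct sum of the resonant blocks of $A$. Let $f\mapsto f'$ be the homomorphism which sets the coordinates of the other blocks equal to $0$. Then $f\in\Ran(I-C_A)$ if and only if $f'\in\Ran(I-C_{A'})$.
\end{lemma}

\begin{proof}
If there is no fixed point, then $b\notin\Ran(I-A)$, and some linear form $\ell$ satisfies $\ell\circ\varphi=\ell+1$. So $1\in\Ran(I-C_\varphi)$. A locally finite derivation or $\mathcal E$-derivation whose range contains $1$ is onto, by \cite{Z2}.

In the second case, the kernel of $f\mapsto f'$ is the sum of those $\PP_\alpha$ such that $\alpha_i\geq1$ for some nonresonant block. On each of them $\lambda^\alpha\neq1$, so $I-C_A$ is invertible. On the remaining $\PP_\alpha$ we have $C_A=C_{A'}$.
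\end{proof}

The preimage of a subspace under a surjective homomorphism is a Mathieu--Zhao space if and only if the subspace is one. Moreover, all blocks of $A'$ are resonant for $A'$. Therefore, \emph{until the end of Section~\ref{sec:nec}, we assume that $b=0$ and that all blocks are resonant}, and we write $M=\Ran(I-C_A)$. In particular $A$ is invertible. Adding up resonances, we find $\alpha$ with $\lambda^\alpha=1$ and all $\alpha_i$ as large as we wish. Condition (a) now reads $\sum n_i\leq1$.

We identify $\C^d$ with $V_{n_1}\oplus\dots\oplus V_{n_s}$, so that a point is a tuple $p=(p_1,\dots,p_s)$ of binary forms. The group $G$ acts on $\PP$ by $(g\cdot f)(p)=f(p\circ g)$. Put $U_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. The map $p_i\mapsto p_i\circ U_1$ is a single unipotent block on $V_{n_i}$, so we may choose the identification in such a way that $Ap=(\lambda_i\,p_i\circ U_1)_i$. Then
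\[C_A=\lambda^\alpha e^{D}\ \text{ on }\PP_\alpha,\qquad\text{where}\quad Df=\frac{d}{dt}\Big|_{t=0}U_t\cdot f .\]
The operator $D$ is a locally nilpotent derivation. Since $I-e^D$ is the product of $D$ and of an invertible operator commuting with it, we obtain
\begin{equation}\label{eq:range}
M=\bigoplus_{\lambda^\alpha\neq1}\PP_\alpha\ \oplus\ \bigoplus_{\lambda^\alpha=1}D\PP_\alpha .
\end{equation}
In particular $D\PP\subset M$.

We say that $f$ has \emph{weight} $k$ if $\operatorname{diag}(t,t^{-1})\cdot f=t^kf$ for all $t\neq0$. The derivation $D$ raises weights by $2$, so $M$ is graded by weight as well as by multidegree. The linear forms
\[x_i(p)=p_i(1,0),\qquad y_i(p)=p_i(0,1)\]
have weights $n_i$ and $-n_i$, and $Dx_i=0$. Notice that $x_i(p\circ g)=p_i(v)$ and $y_i(p\circ g)=p_i(w)$. Finally, $\RR f(p)=\int f(p\circ g)\,dg$ is the projection of $\PP$ onto the $G$-invariant polynomials.

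\begin{lemma}\label{lem:sl2}
\begin{enumerate}[(i)]
\item Every polynomial of positive weight belongs to $D\PP$. If $f$ has weight $0$, then $f-\RR f\in D\PP$.
\item If $f\in D\PP$, then $\int f(p\circ g)\,\xi(v)\,dg=0$ for all $p\in\C^d$ and all $\xi\in\C[v_1,v_2]$. In particular, $D\PP$ contains no nonzero invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $G$-module $\PP$ is a direct sum of finite-dimensional irreducible modules. In each of them, the range of $D$ is spanned by all the weight vectors except the lowest one. The lowest weight is negative unless the module is trivial.

(ii) By analytic continuation, the Haar integral of a polynomial in $g$ is invariant under right translation by $G$. Right multiplication by $U_t$ does not change $v$. So $\int h(p\circ gU_t)\xi(v)\,dg$ does not depend on $t$, and we differentiate at $t=0$.
\end{proof}

A \emph{covariant of order $k$} is a polynomial map $B:\C^d\to V_k$ such that $B(p\circ g)=B(p)\circ g$ for all $g\in G$. The next lemma is the source of the list of sizes in condition (b).

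\begin{lemma}\label{lem:covariants}
\begin{enumerate}[(i)]
\item If all the $n_i$ are even, or if there is exactly one nonzero $n_i$ and it equals $3$, then every covariant of order $1$ is zero.
\item If we are not in one of these cases and $\sum n_i\geq2$, then there are two covariants of order $1$ whose values at some point are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The linear form $B(p)$ is fixed by the stabilizer of $p$. In the first case this stabilizer contains $-I$. In the second case, for $p$ in a dense set, the cubic is equivalent to a multiple of $X^3+Y^3$, so the stabilizer contains an element of order $3$. Neither element fixes a nonzero linear form.

(ii) We may suppose that $n_1$ is odd and, if $n_1\leq3$, that $n_2\geq1$. We first find a point $p$ with trivial stabilizer. Its unspecified components are zero.
\begin{itemize}
\item If $n_1\geq5$, let $p_1$ have simple roots forming a set with no nontrivial projective symmetry. A general set of at least five points has this property. The stabilizer lies in $\{\pm I\}$, and $-I$ changes the sign of $p_1$.
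\item If $n_1=3$, take $p_1=X^3+Y^3$ and $p_2=X^{n_2}+X^{n_2-1}Y$. The stabilizer of $p_1$ consists of the matrices $\operatorname{diag}(\zeta,\zeta^{-1})$ with $\zeta^3=1$. Only the identity fixes $p_2$, since $n_2$ and $n_2-2$ are not both multiples of $3$.
\item If $n_1=1$, take $p_1=X$ and $p_2=Y^{n_2}$.
\end{itemize}
In each case there is no point of $\mathbb P^1$ at which every $p_i$ vanishes to order at least $n_i/2$. By the Hilbert--Mumford criterion \cite{MFK}, the orbit of $p$ is closed. It is isomorphic to $G$, so for any $\ell\in V_1$ the map $p\circ g\mapsto\ell\circ g$ extends to a polynomial map $B_0:\C^d\to V_1$. Then $B(q)=\int B_0(q\circ g)\circ g^{-1}\,dg$ is a covariant with $B(p)=\ell$. We take $\ell=X$ and $\ell=Y$.
\end{proof}

The last lemma is a change of variables formula of Lagrange type. The factor $(1+u)^{m-1}$ is the one which occurs in Long's coefficient identity in \cite{L2}.

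\begin{lemma}\label{lem:change}
Let $\partial$ be a locally nilpotent derivation of a commutative $\C$-algebra $\mathcal A$. Let $\theta,W\in\mathcal A$ and $u=\partial\theta$, and assume that $\partial u=0$. Set
\[f=(1+u)\sum_{k\geq0}\frac{\theta^k\,\partial^kW}{k!}.\]
Then $u^if^m\equiv u^i(1+u)^{m-1}W^m\pmod{\partial\mathcal A}$ for all $i\geq0$ and $m\geq1$.
\end{lemma}

\begin{proof}
The map $\Psi(h)=\sum_k\theta^k\partial^kh/k!$ is an algebra endomorphism, being $e^{t\partial}$ followed by the substitution $t=\theta$. It fixes $u$. Leibniz's rule gives
\[\partial\sum_{k\geq0}\frac{\theta^{k+1}\partial^kh}{(k+1)!}=(1+u)\Psi(h)-h .\]
Apply this to $h=u^i(1+u)^{m-1}W^m$, for which $(1+u)\Psi(h)=u^if^m$.
\end{proof}

\section{Ranges which are Mathieu--Zhao spaces}\label{sec:suff}

We begin with condition (a), where the argument is the usual one for diagonal matrices. If $D=0$, put $\bar f=f$. If $n_1=1$ and the other $n_i$ vanish, put $\bar f=f|_{x_1=0}$. In both cases $\bar f$ is a polynomial in $y_1,\dots,y_s$. Let $\Pi(f)$ be its Newton polytope, which is empty if $\bar f=0$. Let $E$ be the real span of the lattice $\{\alpha\in\Z^s:\lambda^\alpha=1\}$.

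\begin{proposition}\label{prop:a}
Assume (a). If $f^m\in M$ for all $m\geq1$, then $\Pi(f)\cap E=\emptyset$. Conversely, if $\Pi(f)\cap E=\emptyset$ and $h\in\PP$, then $hf^m\in M$ for all large $m$.
\end{proposition}

\begin{proof}
We have $D\PP=0$ or $D\PP=x_1\PP$. By \eqref{eq:range}, a polynomial $h$ belongs to $M$ if and only if $\bar h$ contains no monomial $y^\alpha$ with $\lambda^\alpha=1$.

Suppose that $\Pi(f)$ meets $E$. The intersection contains a rational point $\beta$, and there is $k\geq1$ with $k\beta\in\Z^s$ and $\lambda^{k\beta}=1$. The theorem of Duistermaat and van der Kallen \cite{DK} states that, if the Newton polytope of a Laurent polynomial contains $0$, then some positive power of it has a nonzero constant term. Applied to $y^{-k\beta}\bar f^{\,k}$, it yields $m\geq1$ such that $y^{mk\beta}$ occurs in $\bar f^{\,mk}$. So $f^{mk}\notin M$.

If $\Pi(f)\cap E=\emptyset$, the distance from $m\Pi(f)$ to $E$ tends to infinity. Hence $\Pi(h)+m\Pi(f)$ avoids $E$ for large $m$.
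\end{proof}

For condition (b) we need a statement on moments. Its hypothesis cannot be dropped, as $P=v_1w_1$ shows. The first case of the proof adapts Boyarchenko's reduction modulo a prime (see \cite{FPYZ}). The second follows the general plan of \cite{DK}, which is to resolve the singularities at infinity and to move the cycle of integration.

\begin{theorem}\label{thm:moments}
Let $P(v,w)$ be a polynomial which is homogeneous of degree $n$ in $v$ and of degree $n$ in $w$. Assume that the binary form $P(v,v)$ is nonzero and has no root of multiplicity greater than $n$. Then $\int P(v,w)^m\,dg\neq0$ for some $m\geq1$.
\end{theorem}

\begin{proof}
This is clear if $n=0$, so let $n\geq1$.

\smallskip

\textbf{First case: some root has multiplicity $n$.} After a left translation in $SU(2)$, we may assume that $P(v,v)=v_1^nQ(v)$ with $c=Q(0,1)\neq0$. Let $\mathcal O$ be the ring generated by $1/c$ and the coefficients of $P$. It is a finitely generated domain of characteristic zero, so only finitely many primes are invertible in it. By Dirichlet's theorem, there is a prime $q=N+1$, with $N=nm$ and $m\geq1$, which is not invertible in $\mathcal O$. Write
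\[P^m=\sum_{i,j}c_{i,j}\,v_1^iv_2^{N-i}w_1^jw_2^{N-j}.\]
If $i+j=N$, then $(-1)^ji!\,j!\equiv N!\equiv-1\pmod q$. Thus \eqref{eq:haar} gives
\[q!\int P^m\,dg=\sum_{i+j=N}(-1)^ji!\,j!\,c_{i,j}\equiv-\sum_{i+j=N}c_{i,j}\pmod{q\mathcal O}.\]
The last sum is the coefficient of $v_1^Nv_2^N$ in $P(v,v)^m$, which is $c^m$. This is a unit of $\mathcal O$, so the integral is not zero.

\smallskip

\textbf{Second case: all roots have multiplicity less than $n$.} On $\mathbb P^1\times\mathbb P^1$, with affine coordinates $x=v_1/v_2$ and $y=w_1/w_2$, consider
\[F=\frac{P(v,w)}{[v,w]^n},\qquad\omega=\frac{dx\wedge dy}{(x-y)^2}.\]
Both are holomorphic outside the diagonal, and $\omega$ is invariant under $G$. The group $SU(2)$ maps onto the sphere $\Sigma=\{y=-1/\bar x\}$, which avoids the diagonal. On $\Sigma$ we have $\omega=(1+|x|^2)^{-2}dx\wedge d\bar x$. Therefore
\begin{equation}\label{eq:sphere}
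\int_\Sigma F^m\omega=\kappa\int P^m\,dg\quad(m\geq0),\qquad\text{where }\kappa=\int_\Sigma\omega\neq0 .
\end{equation}
After finitely many blow-ups above points of the diagonal, $F$ becomes a nonconstant morphism from a smooth projective surface to $\mathbb P^1$. Let $Z$ be the preimage of $\C$. Then $F:Z\to\C$ is proper and $\Sigma\subset Z$.

\smallskip

\emph{Step 1: $\omega$ is holomorphic on $Z$.} A meromorphic $2$-form which is locally square integrable has no pole. So it is enough to show that $\omega\wedge\bar\omega$ has a finite integral on $\{|F|<r\}$ for each $r>0$. This can be checked on $\mathbb P^1\times\mathbb P^1$, near each point of the diagonal. There we have local coordinates $(\sigma,t)$ in which
\[\omega=\pm\,t^{-2}\,d\sigma\wedge dt,\qquad F=t^{-n}Q(\sigma,t),\]
where $Q$ is holomorphic and $Q(\sigma,0)$ vanishes to some order $k<n$ at $0$. If $k=0$, then $|F|\geq r$ near the point. If $k\geq1$, the Weierstrass preparation theorem gives $|Q(\sigma,t)|\geq c\prod_{j=1}^k|\sigma-\sigma_j(t)|$ with $c>0$. For fixed $t$, the set of $\sigma$ where $|F|<r$ is then covered by $k$ discs of radius $C|t|^{n/k}$. The integral is bounded by a multiple of the area integral of $|t|^{2n/k-4}$ near $t=0$, which is finite because $k<n$.

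\smallskip

\emph{Step 2: moving the cycle.} Let $\Gamma\subset\C$ be the union of $\{0\}$ and of the segments joining $0$ to the finitely many critical values of $F$. The set $K=F^{-1}(\Gamma)$ is compact and semialgebraic, hence triangulable. It therefore has a neighbourhood which can be deformed, inside $Z$, into $K$. By properness, this neighbourhood contains $F^{-1}(\Gamma_\varepsilon)$, where $\Gamma_\varepsilon$ is the open $\varepsilon$-neighbourhood of $\Gamma$ and $\varepsilon$ is small.

Let $\chi\geq0$ be a smooth function on $\C$ which vanishes near $\Gamma$ and equals $1$ outside $\Gamma_\varepsilon$. Since $F$ is a submersion above the support of $\chi$, the radial vector field $\tau\mapsto-\chi(\tau)\tau$ lifts to a smooth vector field on $Z$. Its flow exists for all positive times, because $F$ is proper and $|F|$ does not increase. As $\Gamma_\varepsilon$ is star-shaped about $0$, this flow carries $\Sigma$ into $F^{-1}(\Gamma_\varepsilon)$ in finite time. Hence $\Sigma$ is homologous in $Z$ to a cycle in $K$.

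By a theorem of Ohmoto and Shiota \cite{OS}, a compact semialgebraic set has a triangulation whose simplices are maps of class $C^1$. So $\Sigma$ is homologous to a finite sum $\sum_je_j\psi_j$, where $e_j\in\Z$ and each $\psi_j$ is a $C^1$ map from a triangle to $K$.

\smallskip

\emph{Step 3: conclusion.} Each $\psi_j^*\omega$ is a continuous $2$-form on a triangle, by Step 1. Let $\nu_j$ be the image under $F\circ\psi_j$ of the complex measure it defines, and let $\nu=\sum_je_j\nu_j$. This is a finite measure on $\Gamma$. The forms $F^m\omega$ are holomorphic $2$-forms on a surface, so they are closed, and
\begin{equation}\label{eq:nu}
\int_\Gamma\tau^m\,d\nu(\tau)=\int_\Sigma F^m\omega\qquad(m\geq0).
\end{equation}

We claim that $\nu(\{0\})=0$. The fibre $F^{-1}(0)$ is a finite union of points and of smooth complex curves. Let $S$ be one of these pieces. The differential of a $C^1$ function vanishes almost everywhere on its zero set. So, almost everywhere on $\psi_j^{-1}(S)$, the differential of $\psi_j$ takes its values in the tangent space of $S$. A form of type $(2,0)$ vanishes on a complex line, and the claim follows.

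Suppose now that $\int P^m\,dg=0$ for all $m\geq1$. By \eqref{eq:sphere} and \eqref{eq:nu}, the measure $\nu-\kappa\delta_0$ annihilates the polynomials. The compact set $\Gamma$ has empty interior and connected complement, so the polynomials are dense in $C(\Gamma)$ by Mergelyan's theorem. Hence $\nu=\kappa\delta_0$, which contradicts the claim.
\end{proof}

\begin{proposition}\label{prop:key}
Assume that every covariant of order $1$ is zero. Let $h$ be a nonzero element of some $\PP_\alpha$, of weight $-l\leq0$. Then $h^m\notin D\PP$ for some $m\geq1$.
\end{proposition}

\begin{proof}
The expression $h(p\circ g)$ makes sense for every $2\times2$ matrix $g$, and is a nonzero polynomial in $(v,w,p)$. The coefficient of $X^iY^j$ in a component of $p\circ g$ has bidegree $(i,j)$ in $(v,w)$, and the corresponding coordinate on $\C^d$ has weight $i-j$. So $h(p\circ g)$ is bihomogeneous in $(v,w)$, and its degree in $w$ exceeds its degree in $v$ by $l$. Dividing by the largest possible power of $[v,w]$, we get a polynomial $H(v,w,p)$ of bidegree $(n-l,n)$, with $n\geq l$, such that
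\[H(v,w,p)=h(p\circ g)\quad(g\in G),\qquad H(v,w,p\circ\gamma)=H(\gamma v,\gamma w,p)\quad(\gamma\in G).\]

Thus $B(p)(v)=H(v,v,p)$ defines a covariant of order $2n-l$. It is not zero. Otherwise, by bihomogeneity, $H$ would vanish on the hypersurface $[v,w]=0$, and would be divisible by the irreducible polynomial $[v,w]$.

Decompose $B$ into irreducible factors in $\PP[v_1,v_2]$. Since $G$ is connected and has no nontrivial character, each factor is a covariant. No factor has order $1$. Hence every factor of positive order occurs with an exponent at most $(2n-l)/2\leq n$. The product of the distinct factors of positive order is a square-free binary form over the field of fractions of $\PP$, so its discriminant is not identically zero. We may therefore fix $p$ such that $B(p)\neq0$ and all the roots of $B(p)$ have multiplicity at most $n$.

Choose a linear form $\xi$ which does not divide $B(p)$, and put $P(v,w)=H(v,w,p)\,\xi(v)^l$. Since $l\leq n$, this polynomial satisfies the hypotheses of Theorem~\ref{thm:moments}. So there is $m\geq1$ with
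\[\int h^m(p\circ g)\,\xi(v)^{lm}\,dg\neq0 .\]
By Lemma~\ref{lem:sl2}(ii), $h^m\notin D\PP$.
\end{proof}

Let $\PP_+$ be the span of the polynomials of positive weight.

\begin{proposition}\label{prop:b}
Assume (b). If $f^m\in M$ for all $m\geq1$, then $f\in\PP_+$. Conversely, if $f\in\PP_+$ and $h\in\PP$, then $hf^m\in M$ for all large $m$.
\end{proposition}

\begin{proof}
Suppose that $f\neq0$ and that all its powers belong to $M$. Decompose $f$ according to weight and multidegree. Order the components lexicographically, weight first, and let $f_0$ be the smallest one. Then $f_0^m$ is the smallest component of $f^m$. Since $M$ is graded, $f_0^m\in M$ for all $m\geq1$.

Choose $k\geq1$ with $\lambda_i^k=1$ for all $i$. By \eqref{eq:range}, all the powers of $f_0^k$ belong to $D\PP$. Lemma~\ref{lem:covariants}(i) and Proposition~\ref{prop:key} show that the weight of $f_0$ is positive. Hence $f\in\PP_+$.

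Conversely, if $f\in\PP_+$, then $hf^m\in\PP_+$ for large $m$, and $\PP_+\subset M$ by Lemma~\ref{lem:sl2}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: Sufficient condition]
Combine Lemma~\ref{lem:reduction} with Proposition~\ref{prop:a} or with Proposition~\ref{prop:b}.
\end{proof}

\section{Ranges which are not Mathieu--Zhao spaces}\label{sec:nec}

There are two obstructions, which we treat in two propositions. The first comes from the eigenvalues and the second from the covariants of order $1$.

\begin{proposition}\label{prop:infinite}
If $\sum n_i\geq2$ and some $\lambda_i$ is not a root of unity, then $M$ is not a Mathieu--Zhao space.
\end{proposition}

\begin{proof}
We may assume that $n_1\geq1$. There is $\beta\in\N^s$ with $\beta_1\geq1$ such that $\lambda^\beta$ is not a root of unity. Indeed, we can take $\lambda^\beta=\lambda_1$ or, if $\lambda_1$ is a root of unity, $\lambda^\beta=\lambda_1\lambda_i$ for a suitable $i$. The monomial $u=x^\beta$ satisfies $Du=0$ and has positive weight, so $u=D\theta$ for some $\theta\in\PP$.

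Choose $\alpha\in\N^s$ with $\lambda^\alpha=1$ and
\begin{equation}\label{eq:alpha}
\alpha_i-\beta_i\geq\sum_j\beta_jn_j\qquad(i=1,\dots,s).
\end{equation}
Put $W=y^{\alpha-\beta}$, and let $f$ be given by Lemma~\ref{lem:change} with $\partial=D$. The monomial $u^jW^m$ has multidegree $m\alpha+(j-m)\beta$, and
\[\lambda^{m\alpha+(j-m)\beta}=(\lambda^\beta)^{j-m}\neq1\qquad(j<m).\]
So $u^jW^m\in M$ for $j<m$. Since $D\PP\subset M$, Lemma~\ref{lem:change} gives
\[f^m\in M\quad\text{and}\quad uf^m\equiv(uW)^m\pmod M\qquad(m\geq1).\]
As $(uW)^m\in\PP_{m\alpha}$, it remains to prove that $(uW)^m\notin D\PP$.

Because $\sum n_i\geq2$, we can write $n_i=a_i+b_i$ with $a_i,b_i\in\N$, $\sum a_i\geq1$ and $\sum b_i\geq1$. At the point $p=(X^{a_i}Y^{b_i})_i$ we have
\[(uW)(p\circ g)=v_1^{a}v_2^{b}w_1^{a'}w_2^{b'},\]
where
\[a=\sum\beta_ia_i,\quad b=\sum\beta_ib_i,\quad a'=\sum(\alpha_i-\beta_i)a_i,\quad b'=\sum(\alpha_i-\beta_i)b_i .\]
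By \eqref{eq:alpha}, $b'\geq a$ and $a'\geq b$. With $\xi(v)=v_1^{b'-a}v_2^{a'-b}$, formula \eqref{eq:haar} gives
\[\int(uW)^m(p\circ g)\,\xi(v)^m\,dg=\int(v_1w_2)^{mb'}(v_2w_1)^{ma'}\,dg\neq0 .\]
By Lemma~\ref{lem:sl2}(ii), $(uW)^m\notin D\PP$. Thus $uf^m\notin M$ for every $m\geq1$.
\end{proof}

\begin{proposition}\label{prop:finite}
Assume that all the $\lambda_i$ are roots of unity, and that there are two covariants of order $1$ whose values at some point are linearly independent. Then $M$ is not a Mathieu--Zhao space.
\end{proposition}

\begin{proof}
We first work in $\QQ=\C[x_1,y_1,x_2,y_2]$, the polynomial ring of $V_1\oplus V_1$. Here $D=x_1\partial_{y_1}+x_2\partial_{y_2}$, and the invariants are the polynomials in $\Delta=x_1y_2-x_2y_1$. The derivation
\[\partial=x_1\partial_{x_2}+y_1\partial_{y_2}\]
is locally nilpotent, commutes with $G$ and annihilates $\Delta$. Hence $\RR\partial=\partial\RR=0$. Apply Lemma~\ref{lem:change} to $\partial$, with $\theta=x_2y_1$, $u=x_1y_1$ and $W=x_2y_2$. We obtain
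\[f=(1+x_1y_1)^2\,x_2\,(y_2+x_2y_1^2),\qquad\RR(u^if^m)=\RR\big(u^i(1+u)^{m-1}W^m\big).\]

The projection $\RR$ preserves the multidegree. Since $u^jW^m$ has multidegree $(2j,2m)$ and $\Delta$ has multidegree $(1,1)$, we have $\RR(u^jW^m)=0$ for $j\neq m$, and $\RR(u^mW^m)=c_m\Delta^{2m}$ for some constant $c_m$. Evaluating at $p=(X,Y)$ and using \eqref{eq:haar}, we find
\[c_m=(-1)^m\frac{m!^2}{(2m+1)!}\neq0 .\]
Both $f$ and $u$ have weight $0$. So Lemma~\ref{lem:sl2}(i) gives
\begin{equation}\label{eq:model}
f^m\in D\QQ\quad\text{and}\quad uf^m-c_m\Delta^{2m}\in D\QQ\qquad(m\geq1).
\end{equation}

The two covariants define a $G$-equivariant homomorphism $\iota:\QQ\to\PP$ with $\iota(\Delta)\neq0$. It commutes with $D$. By \eqref{eq:model}, all the powers of $\iota(f)$ belong to $M$, and $\iota(u)\iota(f)^m\equiv c_m\iota(\Delta)^{2m}$ modulo $M$.

Let $h$ be the nonzero component of $\iota(\Delta)$ whose multidegree is lexicographically smallest. Then $h^{2m}$ is a component of $\iota(\Delta)^{2m}$. It is a nonzero invariant, so it does not belong to $D\PP$. If $m$ is a multiple of the orders of all the $\lambda_i$, then \eqref{eq:range} shows that $\iota(\Delta)^{2m}\notin M$. Hence $\iota(u)\iota(f)^m\notin M$ for infinitely many $m$.
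\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: Necessary condition]
Suppose that neither (a) nor (b) holds, and make the reduction of Lemma~\ref{lem:reduction}. Then $\sum n_i\geq2$. If some eigenvalue is not a root of unity, Proposition~\ref{prop:infinite} applies. Otherwise, the failure of (b) puts us in the situation of Lemma~\ref{lem:covariants}(ii), and Proposition~\ref{prop:finite} applies.
\end{proof}

\section{Radicals}\label{sec:rad}

We now answer Zhao's question on radicals for all the maps of Theorem~\ref{thm:main} which have the Mathieu--Zhao property. We do not describe the radical for the other maps. Let $A$ be an arbitrary matrix. The polynomial $f'$ is defined in Lemma~\ref{lem:reduction}, and $\Pi$, $E$ and $\PP_+$ refer to the resonant part $A'$.

\begin{theorem}\label{thm:radical}
Let $M=\Ran(I-C_A)$ and $f\in\PP$.
\begin{enumerate}
\item If $A$ satisfies (a), then $f\in\mathfrak r(M)$ if and only if $\Pi(f')\cap E=\emptyset$.
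\item If $A$ satisfies (b), then $f\in\mathfrak r(M)$ if and only if $f'\in\PP_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduction} we may assume that $f=f'$. The conditions are sufficient by Propositions~\ref{prop:a} and~\ref{prop:b}, with $h=1$. If $f\in\mathfrak r(M)$, then for some $k$ all the powers of $f^k$ belong to $M$. The same propositions show that $f^k$ satisfies the relevant condition. So does $f$, because $\Pi(f^k)=k\Pi(f)$ and the smallest weight in $f^k$ is $k$ times the smallest weight in $f$.
\end{proof}

\section{Derivations and small dimensions}\label{sec:further}

For $A\in\C^{d\times d}$ and $b\in\C^d$, consider the derivation
\[D_{A,b}=\sum_{j=1}^d(Az+b)_j\,\partial_j .\]
Call the $i$-th Jordan block of $A$ \emph{additively resonant} if $\sum_j\alpha_j\lambda_j=0$ for some $\alpha\in\N^s$ with $\alpha_i\geq1$.

\begin{theorem}\label{thm:derivation}
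If $b\notin\Ran A$, then $D_{A,b}$ is onto. If $b\in\Ran A$, then $\Ran D_{A,b}$ is a Mathieu--Zhao space if and only if one of the following conditions holds:
\begin{enumerate}[(a)]
\item there is no nontrivial additively resonant block, or there is exactly one, of size $2$;
\item all additively resonant blocks are nilpotent, and either they all have odd size, or exactly one of them is nontrivial and it has size $4$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $b\notin\Ran A$, some linear form is mapped to $1$, and we use \cite{Z2} as in Lemma~\ref{lem:reduction}. Otherwise, a translation reduces us to $b=0$.

Choose $t\neq0$ such that $t\sum_j\alpha_j\lambda_j\notin2\pi i\Z\setminus\{0\}$ for all $\alpha\in\N^s$. This excludes only countably many values of $t$. On $\PP_\alpha$, the only eigenvalue of $D_{A,0}$ is $\sum_j\alpha_j\lambda_j$, and the entire function $(1-e^{t\zeta})/\zeta$ does not vanish at this point. Since $C_{e^{tA}}=\exp(tD_{A,0})$, it follows that
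\[\Ran D_{A,0}=\Ran(I-C_{e^{tA}}).\]
The matrices $A$ and $e^{tA}$ have Jordan blocks of the same sizes. By the choice of $t$, a block of $e^{tA}$ is resonant if and only if the corresponding block of $A$ is additively resonant, and $e^{t\lambda_j}$ is a root of unity if and only if $\lambda_j=0$. We conclude by Theorem~\ref{thm:main}.
\end{proof}

A Weitzenb\"ock derivation is a derivation $D_{A,0}$ with $A$ nilpotent. All its blocks are additively resonant, so we obtain the following statement.

\begin{corollary}
The image of a Weitzenb\"ock derivation is a Mathieu--Zhao space if and only if all the Jordan blocks have odd size, or there is exactly one nontrivial block and it has size $2$ or $4$.
\end{corollary}

Finally, we list what Theorem~\ref{thm:main} says in small dimension. It contains Theorem~\ref{thm:A} and identifies all the linear exceptions to the LFED conjecture in four variables.

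\begin{corollary}
If $d\leq3$, then $\Ran(I-C_A)$ is always a Mathieu--Zhao space. If $d=4$, it fails to be one exactly when $A$ is similar to one of the following matrices:
\begin{itemize}
\item $J_2(\lambda)\oplus J_2(\mu)$, where $\lambda^i\mu^j=1$ for some $i,j\geq1$;
\item $J_3(\lambda)\oplus J_1(\mu)$, where $\lambda^i\mu^j=1$ for some $i,j\geq1$ and $\lambda$ is not a root of unity.
\end{itemize}
\end{corollary}

\begin{proof}
A matrix consisting of a single block is resonant only if its eigenvalue is a root of unity. So $J_3(\lambda)$ and $J_4(\lambda)$ satisfy (a) or (b). Apart from these, the only Jordan types with $d\leq4$ which can violate (a) are $J_2\oplus J_2$ and $J_3\oplus J_1$.

The first type violates (a) exactly when both blocks are resonant, and it then violates (b) as well. The second type violates (a) exactly when the block of size $3$ is resonant. In that case (b) holds if and only if $\lambda$ is a root of unity, since $\mu$ is then either a root of unity or nonresonant.
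\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} F. Bayart and S. Tapia-Garc\'ia. Cyclicity of composition operators on the Fock space. Preprint, arXiv, May 2022.

\bibitem{DK} J. J. Duistermaat and W. van der Kallen. Constant terms in powers of a Laurent polynomial. Indag. Math. 9 (1998), 221--231.

\bibitem{Dv} A. Dvorsky. An explicit five-variable counterexample to the generalized vanishing conjecture. Preprint: arXiv:2608.07338.

\bibitem{EWZ} A. van den Essen, D. Wright and W. Zhao. Images of locally finite derivations of polynomial algebras in two variables. J. Pure Appl. Algebra 215 (2011), 2130--2134.

\bibitem{FPYZ} J.-P. Fran\c{c}oise, F. Pakovich, Y. Yomdin and W. Zhao. Moment vanishing problem and positivity: some examples. Bull. Sci. Math. 135 (2011), 10--32.

\bibitem{JDT} H. Jia, X. Du and H. Tian. Images of locally finite $\mathcal E$-derivations of bivariate polynomial algebras. arXiv:2204.05800.

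\bibitem{L1} C. D. Long. Counterexamples to the $xz$-conjecture and the Mathieu conjecture for $SU(2)$. Preprint: arXiv:2607.19012.

\bibitem{L2} C. D. Long. Small counterexamples to the Gaussian moments conjecture. Preprint: arXiv:2607.18186.

\bibitem{Ma} O. Mathieu. Some conjectures about invariant theory and their applications. In: Alg\`ebre non commutative, groupes quantiques et invariants (Reims, 1995), S\'emin. Congr. 2, Soc. Math. France, 1997, 263--279.

\bibitem{MFK} D. Mumford, J. Fogarty and F. Kirwan. Geometric invariant theory. Third edition, Springer, 1994.

\bibitem{OS} T. Ohmoto and M. Shiota. $C^1$-triangulations of semialgebraic sets. J. Topol. 10 (2017), 765--775.

\bibitem{TDJ} H. Tian, X. Du and H. Jia. Images of linear derivations and linear $\mathcal E$-derivations of $K[x_1,x_2,x_3]$. arXiv:2105.00386.

\bibitem{Z1} W. Zhao. Some open problems on locally finite or locally nilpotent derivations and $\mathcal E$-derivations. arXiv:1701.05992.

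\bibitem{Z2} W. Zhao. Idempotents in intersection of the kernel and the image of locally finite derivations and $\mathcal E$-derivations. arXiv:1701.05993.

\end{thebibliography}

\end{document}
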